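\documentclass[twocolumn,showpacs,showkeys,prd]{revtex4}
\usepackage{amsmath}

\def\meV{\hbox{ meV}}
\def\eV{\hbox{ eV}}
\def\GeV{\hbox{ GeV}}
\def\TeV{\hbox{ TeV}}
\def\Mn{{\cal M}}
\def\tb{\tan\beta}

\begin{document}

\title{Majorana neutrino magnetic moments from tau--chargino mixing
in the gauge mediated supersymmetry breaking MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In the MSSM without $R$-parity, the transition magnetic moments
  allowed by oscillation data are usually taken to be proportional to
  the neutrino mass matrix. We show that gauge mediation admits a larger
  contribution, proportional to $\lambda_{123}$ and to the \emph{square
  root} of the tree-level mass $\Mn_{\tau\tau}$. It comes from
  slepton loops with tau--chargino mixing. The accompanying mass cancels
  because of an accidental $SU(2)$ symmetry, so no relation between
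  couplings has to be imposed. We give the complete one-loop moment and
  mass at this order. For reference spectra between 0.35 and 2~TeV and
  $\lambda_{123}$ close to its limit, $\mu_{\nu_{e\mu}}$ is 40--150 times
  the trilinear result for the same normal-hierarchy mass matrix. We
  also prove that, for negligible electron and muon Yukawa couplings, no
  other product of two couplings is protected in this way, and that no
  flavour symmetry can forbid all neutrino masses and leave a moment.
\end{abstract}

\pacs{12.60.Jv, 11.30.Pb, 14.60.Pq}
\keywords{neutrino magnetic moment, supersymmetry, R-parity, gauge
  mediation, horizontal symmetry}

\maketitle

\section{Introduction}

Neutrino oscillations \cite{osc} show that the Standard Model is
incomplete, but they do not tell us how neutrinos obtain their masses.
Supersymmetry with violated $R$-parity (RpV) offers an answer which
needs no fields beyond those of the Minimal Supersymmetric Standard
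Model (MSSM) \cite{barbier}. The neutrinos are then Majorana particles.
Since charged fields run in the loops which contribute to their masses,
they also acquire transition magnetic moments.

These moments were first calculated from loops with two trilinear RpV
couplings \cite{BM,BGMT,BKP}, and the calculation was later combined
with oscillation data and supergravity spectra \cite{GKSF}. G\'o\'zd\'z
and Kami\'nski \cite{GK} treated gauge mediated supersymmetry breaking
(GMSB). Their result has the form
\begin{equation}
  \mu_{\nu_{ij}} \simeq (1-\delta_{ij})\,\Mn_{ij}\, f_{\rm SUSY},
  \label{eq:old}
\end{equation}
where $\Mn$ is the neutrino mass matrix and $f_{\rm SUSY}$ depends on
the spectrum. Over their whole parameter space it gives
$\mu_{\nu_{e\mu}}\le 2.8\times10^{-18}\mu_B$.

Bilinear couplings have also been considered. Their insertions on the
external lines give smaller moments than Eq.~(\ref{eq:old})
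\cite{GKext}. Loops with two insertions on the internal lines were
studied in Refs.~\cite{GKint,G12}. The large values reported in
Ref.~\cite{G12} were obtained without imposing the measured neutrino
masses, so they do not bear on the limit in Eq.~(\ref{eq:old}).

A known way to avoid this limit is an $SU(2)$ symmetry under which the
moment is a singlet and the mass a triplet \cite{voloshin}. Its modern
realizations use additional fields \cite{LRW,BJL}. Babu and Mohapatra
\cite{BM} applied the idea to the RpV MSSM by relating $\lambda_{131}$
to $\lambda_{232}$. As we shall see, their cancellation fails in GMSB,
because the left--right slepton mixing is proportional to the lepton
mass.

In this paper we show that the same symmetry is present, without being
imposed, in the product of $\lambda_{123}$ and the bilinear coupling of
the tau family. Equation (\ref{eq:old}) then has to be supplemented by a
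term of size
\begin{equation}
  |\mu_{\nu_{e\mu}}| = |\lambda_{123}|\,
  |\Mn^{\rm tree}_{\tau\tau}|^{1/2}\, h_{\rm SUSY},
  \label{eq:new}
\end{equation}
and we obtain $h_{\rm SUSY}$ in closed form. The corresponding mass
diagrams were classified by Davidson and Losada \cite{DL}, who noted
that the one with a gauge vertex vanishes for degenerate sleptons.
Products of bilinear and trilinear couplings are also known to induce
dipole moments of charged fermions \cite{EDM}. To our knowledge, neither
Eq.~(\ref{eq:new}) nor the uniqueness of this mechanism has been
obtained before.

In Section II we define the model and derive the consequences of its
flavour symmetry. Section III contains the low-energy spectrum, the
propagators and the constraints. In Section IV we calculate the moment
and the accompanying mass and compare them with Eq.~(\ref{eq:old}).
Section V concludes.

\section{RpV MSSM with gauge mediation and its flavour symmetry}

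We use the sign conventions of Ref.~\cite{martin}, with $A\cdot
B=A^1B^2-A^2B^1$ for doublets. Apart from the quark Yukawa terms, the
superpotential is
\begin{align}
  W ={}& \mu\, H_u\cdot H_d + y_k (H_d\cdot L_k)\bar E_k
  + \kappa_i\, H_u\cdot L_i \nonumber\\
  &+ \tfrac12\lambda_{ijk}(L_i\cdot L_j)\bar E_k
  + \lambda'_{ijk}(L_i\cdot Q_j)\bar D_k ,
  \label{eq:W}
\end{align}
with $i,j,k=1,2,3=e,\mu,\tau$. Baryon number is conserved. The soft
potential contains the usual masses and $A$-terms, and
\begin{equation}
  b\,H_u\cdot H_d + b_i\,H_u\cdot L_i + m^2_{di}\,H_d^\dagger L_i
  + {\rm h.c.}
\end{equation}
The $R$-parity conserving parameters are taken to be real.

At the messenger scale $M$, and for $\Lambda\ll M$, the gaugino and
scalar masses are \cite{GR}
\begin{equation}
  M_a = N\Lambda\frac{\alpha_a}{4\pi},\qquad
  m^2_{\tilde f} = 2N\Lambda^2\sum_a C_a^{\tilde f}
  \Big(\frac{\alpha_a}{4\pi}\Big)^2 .
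  \label{eq:gmsb}
\end{equation}
Here $\Lambda$ sets the scale of supersymmetry breaking, $N$ is the
messenger index, and $C_a^{\tilde f}$ are the quadratic Casimir
invariants. The $A$-terms vanish at this scale. Nothing in
Eq.~(\ref{eq:gmsb}) depends on the generation.

For the rest of this section we set $y_e=y_\mu=0$ and keep $y_\tau$ and
all quark Yukawa couplings. The $R$-parity conserving theory then has
the exact lepton flavour symmetry
\begin{equation}
  {\cal G}=U(2)_L\times U(2)_E\times U(1)_\tau .
\end{equation}
The first factor rotates $(L_1,L_2)$ by a matrix $V$, and the second
rotates $(\bar E_1,\bar E_2)$. The third multiplies $L_3$ by
$e^{i\theta}$ and $\bar E_3$ by $e^{-i\theta}$. The RpV operators fall
into four classes, each including the corresponding soft terms. With
$i,l=1,2$ they are:
\begin{itemize}
\item[$s$:] $\kappa_3$ and $\lambda'_{3jk}$, which transform as
  $e^{i\theta}$;
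\item[$d$:] $\kappa_i$, $\lambda'_{ijk}$ and $\lambda_{i33}$, which
  transform as $V$;
\item[$\lambda$:] the single coupling $\lambda\equiv\lambda_{123}$,
  which transforms as $e^{-i\theta}\det V$;
\item[$n$:] $\lambda_{12l}$ and $\lambda_{i3l}$, which contain one field
  $\bar E_l$.
\end{itemize}
This classification has three consequences. They hold to all orders of
the loop expansion.

First, consider the terms of second order in the RpV couplings. A mass
or a moment changes lepton number by two units, so it contains two
unconjugated couplings. Neither can be of class $n$, since the product
must be neutral under the phase of $U(2)_E$. The products $\lambda d$
and $\lambda^2$ have negative tau number and cannot multiply two
neutrino fields. As $\Mn$ is symmetric and $\mu_\nu$ antisymmetric, the
remaining possibilities are
\begin{align}
  \Mn_{\tau\tau}&\sim s s', &
  \Mn_{i\tau},\ \mu_{\nu_{i\tau}}&\sim s\,d_i, \nonumber\\
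  \Mn_{il}&\sim d_i d'_l+d_l d'_i, &
  \mu_{\nu_{e\mu}}&\sim (d_1d'_2-d_2d'_1),\ \lambda s .
  \label{eq:spur}
\end{align}
Thus \emph{$\lambda s$ is the only product which is allowed in a moment
and forbidden in the mass matrix.}

Second, suppose that only $\lambda$ and couplings of class $s$ are
present. They are invariant under $SU(2)_L\subset U(2)_L$, whatever
their values. Under this group $\Mn_{il}$ is a triplet and
$\Mn_{i\tau}$ a doublet, so both vanish to all orders in $\lambda$ and
$s$. The singlets $\mu_{\nu_{e\mu}}\sim\lambda s$ and
$\Mn_{\tau\tau}\sim s^2$ survive. The neutrino masses therefore restrict
$s$ but not $\lambda$, which explains the form of Eq.~(\ref{eq:new}).

Third, the restriction on $s$ cannot be removed by a further flavour
symmetry. \emph{If an unbroken subgroup ${\cal H}\subset{\cal G}$ allows
no neutrino mass term, then all the moments vanish.} To prove this,
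assume that some moment is non-zero. The blocks $\mu_{\nu_{i\tau}}$ and
$\mu_{\nu_{e\mu}}$ are separately ${\cal H}$-invariant. If the first
were non-zero, the symmetric matrix with the same $i\tau$ entries would
be an allowed mass. Hence $\mu_{\nu_{e\mu}}\neq0$, and $\det V=1$ on
${\cal H}$. If $V$ were reducible, it would be a sum of two mutually
conjugate characters, and the product of the two corresponding neutrinos
would be an allowed mass. So $V$ is irreducible, which forbids class
$d$. Since $\Mn_{\tau\tau}$ is not allowed, $e^{i\theta}\neq1$ for some
element of ${\cal H}$, which forbids $s$ and $\lambda$. Only class $n$
is left. It conserves a lepton number under which $L_k$, $\bar E_3$ and
$\bar E_{1,2}$ have charges $1$, $-1$ and $-2$. All Majorana moments
then vanish, contrary to the assumption.

\section{Obtaining and constraining the low-energy parameters}

We now restore $y_e$ and $y_\mu$. We work in the basis without sneutrino
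vacuum expectation values, with $v_u^2+v_d^2=(174\GeV)^2$ and
$\tb=v_u/v_d$.

The coupling $\lambda$ will be sizeable, and all other RpV couplings
small. It carries the flavour numbers $(L_e,L_\mu,L_\tau)=(1,1,-1)$. At
second order it can therefore enter a mass or a moment only together
with class $s$, or with $\lambda_{311}$, $\lambda_{322}$,
$\lambda_{132}$ or $\lambda_{231}$. We set the last two to zero; they
carry two units of $L_e-L_\mu$ and are not generated by the others just
listed. Couplings of class $d$, which are needed for the neutrino mixing
angles, do not combine with $\lambda$ and need not be specified.

The parameters which enter our loops are
\begin{equation}
  \delta=\frac{\kappa_3}{\mu},\quad
  \delta_B=\frac{b_3\tb}{m_H^2},\quad
  \eta_e=\frac{\lambda_{311}}{y_e},\quad
  \eta_\mu=\frac{\lambda_{322}}{y_\mu},
\end{equation}
where $m_H$ is the charged Higgs mass. We keep them to first order and
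write them as real. The results are linear in these parameters and in
$\lambda$, and so hold also for complex values.

Neutrino--neutralino mixing gives the known tree-level mass
\cite{barbier}
\begin{align}
  \Mn^{\rm tree}_{\tau\tau}&=-\frac{(g\,v_d\,\delta)^2}{2\bar M},
  \label{eq:tree}\\
  \bar M&=\frac{M_1M_2}{M_1+M_2\tan^2\theta_W}
  -\frac{m_W^2\sin2\beta}{\mu}. \nonumber
\end{align}
In GMSB $M_1/M_2=\frac53\tan^2\theta_W$, so $\bar M\simeq\frac58M_2$.

The charged fermions have the mass term $-\psi^{-T}{\bf M}\psi^+$, where
$\psi^-=(\tilde W^-,\tilde H_d^-,\tau)$, $\psi^+=(\tilde W^+,\tilde
H_u^+,\tau^c)$, and
\begin{equation}
  {\bf M}=\begin{pmatrix} M_2 & g v_u & 0\\ g v_d & \mu & 0\\
  0&\kappa_3& m_\tau\end{pmatrix}.
\end{equation}
Let ${\bf C}$ be the upper left $2\times2$ block, $m_{1,2}$ the chargino
masses, and $t$ the Euclidean momentum squared. We define
\begin{align}
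  D&=\det{\bf C}=M_2\mu-m_W^2\sin2\beta,\nonumber\\
  \Delta_\chi&=(t+m_1^2)(t+m_2^2).
\end{align}
The chirality-flipping propagators $\langle\psi^+\psi^-\rangle$ form the
matrix $(t+{\bf M}^T{\bf M})^{-1}{\bf M}^T$. To first order in
$\kappa_3$, its elements with $a=1,2$ are
\begin{equation}
  \langle\tau^c\psi^-_a\rangle=-\frac{\kappa_3m_\tau}{t+m_\tau^2}
  \big[(t+{\bf C}^T{\bf C})^{-1}{\bf C}^T\big]_{2a}.
\end{equation}
The matrix in brackets equals $(t\,{\bf C}^T+D\,{\rm adj}\,{\bf
C})/\Delta_\chi$. For $\ell=e,\mu$ this gives
\begin{align}
  G&\equiv\langle\tau^c\tilde W^-\rangle
  =g\,v_d\,\delta\,\mu\, m_\tau\,
  \frac{D-t\tb}{(t+m_\tau^2)\Delta_\chi},
  \label{eq:G}\\
  F_\ell&\equiv\langle\tau^c(\tilde H_d^-+\eta_\ell\tau)\rangle
  \nonumber\\
  &=\frac{m_\tau}{t+m_\tau^2}
  \Big[\eta_\ell-\delta\,\frac{\mu(t\mu+DM_2)}{\Delta_\chi}\Big].
  \label{eq:F}
\end{align}

The slepton mass matrix of flavour $k$ has diagonal elements $m_{Lk}^2$,
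$m_{Rk}^2$ and off-diagonal element $m_kX_k$, where $X_k=A_k-\mu\tb$.
With $\Delta_k=(t+m_{Lk}^2)(t+m_{Rk}^2)-m_k^2X_k^2$, the propagators are
\begin{equation}
  P_\ell\equiv\langle\tilde\ell\,\tilde\ell^*\rangle
  =\frac{t+m_{R\ell}^2}{\Delta_\ell},\quad
  R_\ell\equiv\langle\tilde\ell\,\tilde\ell^c\rangle
  =-\frac{m_\ell X_\ell}{\Delta_\ell}.
  \label{eq:P}
\end{equation}

The staus also mix with the charged Higgs boson. The absence of a
sneutrino tadpole requires $(m^2_{d3}+\mu\kappa_3)v_d=b_3v_u$. The soft
terms and the $F$-terms then give the potential
\begin{equation}
  \frac{H^+}{\cos\beta}\big(b_3\,\tilde\tau
  +\kappa_3m_\tau\,\tilde\tau^{c*}\big)+{\rm h.c.},
\end{equation}
where $H^+=\cos\beta\,H_u^++\sin\beta\,H_d^{-*}$. The Goldstone boson
does not appear. One insertion of this mixing yields
\begin{align}
  S_\ell&\equiv\langle\tilde\tau^c(H_d^-+\eta_\ell\tilde\tau)\rangle
  \label{eq:S}\\
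  &=\frac{m_\tau}{\Delta_\tau}\Big[
  \frac{\delta_Bm_H^2X_\tau-\delta\mu\tb\,(t+m_{L\tau}^2)}{t+m_H^2}
  -\eta_\ell X_\tau\Big].\nonumber
\end{align}

The simplest origin of these parameters is a single coupling
$\lambda'_{333}$ at the messenger scale. It generates the bilinear soft
terms, and hence $\delta$, by renormalization group running \cite{RG}.
In this case
\begin{equation}
  \eta_e=\eta_\mu=\delta .
  \label{eq:eta}
\end{equation}
Indeed, at the scale $M$ the same combination of $H_d$ and $L_3$ appears
in the $\mu$-term and in the electron and muon Yukawa terms. The
superpotential is renormalized only through wave functions, so this
remains true at lower scales.

The parameter $\delta_B$ is generically of the order of $\delta$. If
primes refer to the basis with $\kappa_3=0$, the tadpole condition reads
$\delta\,m_{\tilde\nu}^2=m'^2_{d3}-b'_3\tb$, while $b_3=b'_3+\delta\,b$.
For comparable $m_H$ and $m_{\tilde\nu}$, a ratio
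$|\delta_B/\delta|\gg1$ would require a cancellation in the tadpole.

Finally we constrain $\lambda$. On its own it preserves $L_e+L_\tau$ and
$L_\mu+L_\tau$, so it gives no neutrino mass and no $\mu\to e\gamma$.
Stau exchange does shift the Fermi constant measured in muon decay, by
the relative amount $\lambda^2/(4\sqrt2G_Fm_{R\tau}^2)$. This limits
$|\lambda|$ to $(0.03\text{--}0.05)\,m_{R\tau}/100\GeV$
\cite{barbier,KT}. In the examples we take
\begin{equation}
  |\lambda|=0.02\,\frac{m_{R\tau}}{100\GeV},
  \label{eq:lam}
\end{equation}
for which the shift is $6\times10^{-4}$.

\section{Transition magnetic moment from tau--chargino mixing}

The masses and moments are normalized by
\begin{equation}
  {\cal L}=-\tfrac12\Mn_{ij}\overline{\nu_i^c}\nu_j
  -\tfrac14\mu_{\nu_{ij}}\overline{\nu_i^c}\sigma^{\alpha\beta}\nu_j
  F_{\alpha\beta}+{\rm h.c.}
\end{equation}
Consider first a fermion $\chi$ of mass $m_\chi$ and a scalar $\phi$,
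both of charge $-1$, with the two-component couplings
$-a_i\nu_i\chi^+\phi-c_i\nu_i\chi^-\phi^*$. Let
$F(t)=m_\chi/(t+m_\chi^2)$ and $P(t)=1/(t+m_\phi^2)$. The loop gives
\begin{align}
  \Mn_{ij}&=-\frac{a_ic_j+a_jc_i}{16\pi^2}\int_0^\infty t\,dt\,F\,P,
  \label{eq:genM}\\
  \mu_{\nu_{ij}}&=-e\,\frac{a_ic_j-a_jc_i}{16\pi^2}
  \int_0^\infty t\,dt\,F'\,P,
  \label{eq:genmu}
\end{align}
where the prime now denotes $d/dt$.

Equation (\ref{eq:genM}) is the self-energy at zero momentum. To obtain
Eq.~(\ref{eq:genmu}), place the loop in a constant electromagnetic field
\cite{schwinger}. To first order in the field, the two propagators
acquire phases which cancel, because the loop is neutral. The only other
change is the replacement
$m_\chi^2\to m_\chi^2-\frac e2\sigma^{\alpha\beta}F_{\alpha\beta}$ in
the denominator of $F$, which produces the derivative. The relative sign
follows from the antisymmetry of the tensor bilinear. Photon emission
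from both lines is thus included. Equation (\ref{eq:genmu}) is a special
case of the general formulas of Ref.~\cite{general}.\footnote{The
prefactor used in Refs.~\cite{BKP,GK} is twice as large. We quote the
values of Ref.~\cite{GK} unchanged, which understates our enhancement.}
Both equations are linear in the propagators, so for mixed states one
may use the propagators of Section III directly.

The vertices which involve the muon and the smuon are
\begin{align}
  {\cal L}={}&-\lambda\,\nu_e(\tau^c\tilde\mu+\mu^-\tilde\tau^c)
  -g\,\nu_\mu\tilde W^-\tilde\mu^* \nonumber\\
  &+y_\mu\nu_\mu(\tilde H_d^-+\eta_\mu\tau)\tilde\mu^c \nonumber\\
  &+y_\mu\nu_\mu\,\mu^c(H_d^-+\eta_\mu\tilde\tau)+{\rm h.c.}
  \label{eq:vert}
\end{align}
Those with the electron and the selectron follow from
$e\leftrightarrow\mu$, $\lambda\to-\lambda$.

No other vertices are needed at order $\lambda s$. To this order
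$L_e-L_\mu$ is conserved, so $\nu_e$ and $\nu_\mu$ do not mix with the
neutralinos and their scalar partners have no tadpoles. The coupling
$\lambda$ then enters no mass matrix and must sit at the vertex of an
external neutrino. Loops with a $W$ boson are absent, since neither it
nor the Goldstone boson mixes with the sleptons. There remain three
loops for each flavour $\ell$: wino--slepton, higgsino--slepton and
lepton--stau. With $f_\ell=m_\ell/(t+m_\ell^2)$,
Eqs.~(\ref{eq:genM}) and (\ref{eq:genmu}) give the complete one-loop
result
\begin{align}
  \Mn_{e\mu}&=-\frac{\lambda}{16\pi^2}\int_0^\infty t\,dt\,(T_\mu-T_e),
  \label{eq:fullM}\\
  \mu_{\nu_{e\mu}}&=-\frac{e\lambda}{16\pi^2}
  \int_0^\infty t\,dt\,(U_\mu+U_e),
  \label{eq:fullmu}
\end{align}
where
\begin{align}
  T_\ell&=g\,G\,P_\ell-y_\ell\,(F_\ell R_\ell+f_\ell S_\ell),\nonumber\\
  U_\ell&=g\,G'P_\ell-y_\ell\,(F'_\ell R_\ell-f'_\ell S_\ell).
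\end{align}
For $y_e,y_\mu\to0$ only the wino terms survive and $P_e=P_\mu$. The two
sleptons then cancel in the mass and add in the moment, as Section II
requires.

The earlier results are contained in these formulas. Put
$\delta=\delta_B=0$ and keep one $\eta_\ell$. Take common $m_L$, $m_R$
and $X$ for all flavours, and neglect the lepton masses against the
slepton masses. The mass integral is then
$2\ln(m_L^2/m_R^2)/(m_L^2-m_R^2)$, and the moment integral is
$\ln(m_\tau^2/m_\ell^2)/(m_L^2m_R^2)$, with a common prefactor. Using
$e=2m_e\mu_B$ we recover Eq.~(\ref{eq:old}) with
\begin{equation}
  f_{\rm SUSY}=m_e\ln\frac{m_\tau^2}{m_\ell^2}\;
  \frac{m_R^{-2}-m_L^{-2}}{\ln(m_L^2/m_R^2)}\,\mu_B .
  \label{eq:f}
\end{equation}
The same expression holds for any two lepton flavours in the loop, and
it is largest for the $\tau e$ pair. Quark loops give less, because of
the smaller charge and the heavier squarks. The choice
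$|\lambda_{311}|=|\lambda_{322}|$ of Ref.~\cite{BM} makes the two terms
of Eq.~(\ref{eq:fullM}) proportional to $m_\mu$ and $m_e$. They do not
cancel, and Eq.~(\ref{eq:old}) remains in force.

We now evaluate the wino term of Eq.~(\ref{eq:fullmu}). For $\eta_\ell$
and $\delta_B$ of order $\delta$, the other terms are of relative order
$y_\mu^2\tb/g^2$, which is about one per cent at $\tb=20$. Setting
$P_\ell=1/(t+z)$ with $z=m_L^2$ and integrating by parts, we get
\begin{equation}
  \mu_{\nu_{e\mu}}=\frac{g\lambda m_e}{4\pi^2}\,
  z\int_0^\infty\frac{G(t)\,dt}{(t+z)^2}\;\mu_B .
  \label{eq:main}
\end{equation}
The function $G$ has simple poles at $t=-x_p$, with
$(x_0,x_1,x_2)=(m_\tau^2,m_1^2,m_2^2)$. Each pole leads to the integral
\begin{equation}
  K(x)=\int_0^\infty\!\frac{z\,dt}{(t+x)(t+z)^2}
  =\frac{z\ln(z/x)-z+x}{(z-x)^2}.
\end{equation}
Eliminating $\delta$ by means of Eq.~(\ref{eq:tree}), we arrive at
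Eq.~(\ref{eq:new}) with
\begin{align}
  h_{\rm SUSY}={}&\frac{g\,m_em_\tau}{4\pi^2}\sqrt{2|\bar M|}
  \nonumber\\
  &\times\bigg|\,\mu\sum_{p=0}^2
  \frac{(D+x_p\tb)\,K(x_p)}{\prod_{q\neq p}(x_q-x_p)}\bigg|\,\mu_B .
  \label{eq:h}
\end{align}
This is our main result. It holds for arbitrary chargino and doublet
slepton masses; coinciding poles are understood as limits.

To see its size we choose a reference spectrum. Equation (\ref{eq:gmsb})
with $\alpha_1/\alpha_2\simeq0.56$ gives $m_R\simeq m_L/2$ and
$m_L^2\simeq1.6\,M_2^2/N$. The choice
\begin{equation}
  M_2=|\mu|=m_L=m_H=m,\qquad m_R=m/2
  \label{eq:ref}
\end{equation}
therefore lies between the cases $N=1$ and $N=4$ of Ref.~\cite{GK}. We
neglect $A_k$ and corrections of order $m_W^2/m^2$. Equation
(\ref{eq:main}) now reduces to the integrals
\begin{align}
  \int_0^\infty\frac{du}{(u+\epsilon)(u+1)^4}
  &\simeq\ln\frac1\epsilon-\frac{11}6,\nonumber\\
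  \int_0^\infty\frac{du}{(u+1)^4}&=\frac13,
\end{align}
with $\epsilon=m_\tau^2/m^2$. For $g=0.65$ and $m_\tau=1.777\GeV$ we
find
\begin{align}
  |\mu_{\nu_{e\mu}}|={}&2.64\times10^{-18}\mu_B\,|\lambda|
  \Big(\frac{\rm TeV}{m}\Big)^{5/2}
  \bigg|\frac{\Mn^{\rm tree}_{\tau\tau}}{25\meV}\bigg|^{1/2}\nonumber\\
  &\times\Big|\ln\frac{m^2}{m_\tau^2}-\frac{11}{6}
  -{\rm sgn}(\mu)\frac{\tb}{3}\Big| .
  \label{eq:num}
\end{align}
The value 25~meV corresponds to the normal hierarchy, with the heaviest
neutrino mass generated at tree level and nearly maximal atmospheric
mixing. The logarithm comes from the tau in the loop, and the $\tb$ term
from the heavy charginos. They add for $\mu<0$, which we assume from now
on.

It remains to check that the mass (\ref{eq:fullM}) is small enough. Each
wino loop alone would give about 1.4~eV for $m=1\TeV$, $\lambda=0.1$ and
$\tb=20$, so the cancellation is essential. We drop the terms with $y_e$
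and express the remainder in units of
\begin{equation}
  \Mn_0=\frac{|\lambda|\,y_\mu m_\mu m_\tau\tb}{16\pi^2m}.
\end{equation}
For the spectrum (\ref{eq:ref}), $X=m\tb$, and
Eqs.~(\ref{eq:F})--(\ref{eq:S}) simplify to
\begin{align}
  F_\mu&=\frac{m_\tau}{t+m_\tau^2}
  \Big[\eta_\mu-\delta+\frac{\delta\,t}{t+m^2}\Big],\nonumber\\
  S_\mu&=\frac{m_\tau X}{\Delta_\tau}
  \Big[\frac{\delta_Bm^2}{t+m^2}-(\eta_\mu-\delta)\Big],
\end{align}
with $\Delta_\mu\simeq\Delta_\tau\simeq(t+m^2)(t+m^2/4)$. The
coefficients of $\delta_B$, $\delta$ and $\eta_\mu-\delta$ in the Yukawa
part of $\Mn_{e\mu}/\Mn_0$ are then, up to signs,
\begin{align}
  \int_0^\infty\frac{du}{(u+1)^2(u+\frac14)}&=1.13,\nonumber\\
  \int_0^\infty\frac{u\,du}{(u+1)^2(u+\frac14)}&=0.72,\nonumber\\
  2\int_0^\infty\frac{du}{(u+1)(u+\frac14)}&=3.70 .
\end{align}

In the wino part, to first order in the slepton splitting,
$|P_\mu-P_e|\le\rho z/(t+z)^2$, where
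\begin{equation}
  \rho=\frac{|m_{L\mu}^2-m_{Le}^2|}{z}+\frac{m_\mu^2X^2}{z\,m_R^2}.
\end{equation}
The running from the messenger scale splits the doublet masses by
$y_\mu^2(m_L^2+m_R^2+m_{H_d}^2)\ln(M/m)/8\pi^2$ \cite{martin}, with
$m_{H_d}\simeq m_L$. For $M\le1000\TeV$ and $m\ge350\GeV$, the first
term of $\rho$ is below $0.24\,y_\mu^2$. The second equals
$4y_\mu^2v_u^2/m^2<y_\mu^2$. Hence $\rho<1.3\,y_\mu^2$, and for
$\tb\ge10$ the wino part is at most
\begin{equation}
  \frac{g^2\rho}{y_\mu^2}\Big(\frac16+\frac1{3\tb}\Big)\Mn_0|\delta|
  \le0.11\,\Mn_0|\delta| .
\end{equation}
Adding the moduli of all terms, so that no cancellation among them is
used, we obtain
\begin{equation}
  |\Mn_{e\mu}|\le\Mn_0\big(1.13|\delta_B|+0.83|\delta|
  +3.70|\eta_\mu-\delta|\big).
  \label{eq:res}
\end{equation}
With Eq.~(\ref{eq:eta}), $|\delta_B|\le|\delta|$ and
$|\Mn^{\rm tree}_{\tau\tau}|=25\meV$, this becomes
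\begin{equation}
  |\Mn_{e\mu}|\lesssim2.26\times10^{-6}\eV\,|\lambda|\,
  \frac{\tb}{\cos^2\beta}\Big(\frac{\rm TeV}{m}\Big)^{1/2}.
  \label{eq:resnum}
\end{equation}

\begin{table}[t]
  \centering
  \caption{\label{tab:1}The moment (\ref{eq:num}) in units of
    $10^{-18}\mu_B$ and the limit (\ref{eq:resnum}) on the induced mass
    in meV, for $\tb=10$ and 20. We use Eqs.~(\ref{eq:lam}) and
    (\ref{eq:ref}), $\mu<0$, and $|\Mn^{\rm tree}_{\tau\tau}|=25\meV$.
    The last column is the trilinear moment, Eqs.~(\ref{eq:old}) and
    (\ref{eq:f}) with $\ell=e$, for $\Mn_{e\mu}=2.69\meV$, also in units
    of $10^{-18}\mu_B$.}
  \begin{tabular}{ccccccc}
    \hline\hline
    $m$ [TeV] & $|\lambda|$ &
    \multicolumn{2}{c}{$|\mu_{\nu_{e\mu}}|$} &
    \multicolumn{2}{c}{$|\Mn_{e\mu}|$} & trilinear\\
    & & ~10~ & ~20~ & ~10~ & ~20~ & \\
    \hline
    0.35 & 0.035 & 15  & 20  & 0.14 & 1.1 & 0.40 \\
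    1    & 0.1   & 3.7 & 4.6 & 0.23 & 1.8 & 0.049 \\
    2    & 0.2   & 1.5 & 1.8 & 0.32 & 2.6 & 0.012 \\
    \hline\hline
  \end{tabular}
\end{table}

Table~\ref{tab:1} lists values of these formulas. For comparison we take
the normal-hierarchy matrix of Ref.~\cite{GK}, in which
$\Mn_{e\mu}=2.69\meV$. The induced mass stays below this value in every
case, so it does not have to be cancelled by other contributions. For
$\tb$ well above 20 this ceases to be guaranteed, since
Eq.~(\ref{eq:resnum}) grows as $\tan^3\beta$.

The new moment exceeds the trilinear one by a factor between about 40
and 150. It is also 2--8 times larger than $f_{\rm SUSY}\times50\meV$,
which is the most that Eq.~(\ref{eq:old}) can give for any element of a
hierarchical mass matrix. With $\lambda$ given by Eq.~(\ref{eq:lam}),
the moment falls roughly as $m^{-3/2}$, while the trilinear one falls as
$m^{-2}$. The enhancement therefore grows with the superpartner masses.

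The first row corresponds to the lightest spectra of Ref.~\cite{GK}. It
lies 5--7 times above the largest $\mu_{\nu_{e\mu}}$ found there, and
even the second row exceeds that maximum. These two rows serve only for
comparison. Multilepton searches exclude, in simplified models with
$\lambda_{12k}\neq0$, sleptons and winos up to about 1.2 and 1.6~TeV
\cite{atlas}. The last row lies above these limits.

\section{Conclusions}

We have calculated the Majorana neutrino transition magnetic moment
generated by $\lambda_{123}$ and bilinear $R$-parity violation in the
gauge mediated MSSM. Because the soft terms are flavour blind, these
couplings have an accidental $SU(2)$ symmetry, which allows
$\mu_{\nu_{e\mu}}$ and suppresses $\Mn_{e\mu}$ by the square of the muon
Yukawa coupling. The moment is given by Eqs.~(\ref{eq:new}) and
(\ref{eq:h}), and it scales as the square root of a neutrino mass. The
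upper limits derived from Eq.~(\ref{eq:old}) are therefore not limits of
the model, even in the absence of fine-tuning. As $\lambda_{123}$ is a
free parameter, the size of the moment does not by itself indicate the
mass hierarchy.

For negligible $y_e$ and $y_\mu$, this is the only product of two
couplings protected by the flavour symmetry, and no flavour symmetry can
remove the remaining restriction from $\Mn_{\tau\tau}$. These two
statements hold to all loop orders.

The explicit formulas are one-loop results in terms of low-energy
parameters. We have not calculated two-loop terms, scanned the GMSB
parameter space, or fitted the couplings of class $d$ to the oscillation
data. The enhancement requires a tree-level contribution to
$\Mn_{\tau\tau}$, and it is largest for $\lambda_{123}$ near its limit.
For 2~TeV superpartners the moment reaches about
$2\times10^{-18}\mu_B$. This is two orders of magnitude above the
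trilinear value, but still far below the present experimental
sensitivity.

\end{document}
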